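\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\advance\oddsidemargin by -1cm
\advance\evensidemargin by -1cm
\advance\textwidth by 2cm

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bq}{\begin{equation}}
\newcommand{\eq}{\end{equation}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\bf X}}
\newcommand{\n}{{\bf n}}
\newcommand{\1}{{\bf 1}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\Sym}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\L}{{\rm L}}
\newcommand{\CT}{{\rm C^{\infty}_c}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\eklm}[1]{\langle #1 \rangle}
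\newcommand{\cint}{c_{\rm int}}
\newcommand{\cwall}{c_{\rm wall}}
\newcommand{\cbd}{c_{\rm bd}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The second term in reduced Weyl asymptotics]{Reduced Weyl asymptotics for pseudodifferential operators on bounded domains \\ The second term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a compact group $G\subset {\rm O}(n)$ preserves a bounded domain $\X\subset\R^n$ with smooth boundary, and that $A$ is the Friedrichs realization on $\X$ of an invariant, symmetric, elliptic, classical pseudodifferential operator of positive order. We determine the second term in the asymptotic distribution of the eigenvalues of $A$ in each isotypic component, for every action whose orbit space has dimension at least two. It is a sum of three explicit integrals, taken over the reduced energy surface, the strata of codimension one in the orbit space, and the boundary. The two-term formula always holds in the mean. It holds pointwise as soon as the relatively periodic billiard trajectories of momentum zero form a null set. Neither the transmission property nor a non-blocking condition on the branching billiard is required.
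\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be any closed subgroup of ${\rm O}(n)$, with Lie algebra $\g$, and let $\X\subset\R^n$ be a bounded invariant open set with smooth boundary. The group acts on $\L^2(\R^n)$ and $\L^2(\X)$ by $T(g)u(x)=u(g^{-1}x)$. We fix an irreducible unitary representation $(\pi_\chi,V_\chi)$ with character $\chi$ and dimension $d_\chi$, and write
\[
P_\chi=d_\chi\int_G\overline{\chi(g)}\,T(g)\,dg
\]
for the projection onto its isotypic component.

Let $A_0$ be a symmetric classical pseudodifferential operator of order $m>0$ on $\R^n$ which commutes with $T$. Denote its principal and subprincipal symbols by $p$ and $p_1$, and suppose that $p(x,\xi)>0$ for $x\in\overline\X$, $\xi\neq0$. The closure of the form $(A_0u,u)$, $u\in\CT(\X)$, defines a self-adjoint operator $A$ in $\L^2(\X)$ with discrete spectrum. Examples are the Dirichlet Laplacian, the clamped plate, and the restricted fractional Laplacians. Let $N_\chi(\lambda)$ be the number of eigenvalues $\le\lambda$ of $A$ on the range of $P_\chi$. If $\kappa$ is the dimension of the principal orbits, then $d=n-\kappa$ is the dimension of $\X/G$. We assume throughout that $d\geq2$. Cassanas and Ramacher \cite{CR} proved that
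\[
N_\chi(\lambda)=c_0\lambda^{d/m}+O(\lambda^{(d-1/4)/m}),
\]
provided that the non-principal orbits lie in a proper linear subspace. Behind estimates of this kind stands the question raised by Weyl \cite{weyl}: is there a second term, and what does it measure? Our aim is to answer it for the operators $A$, without any condition on the orbit types.

We need some notation. A \emph{wall} is an orbit type stratum $Y\subset\R^n$ with $\dim Y/G=d-1$. If $M$ is one of the manifolds $\X$, $\partial\X$, $Y\cap\X$, put
\[
\Omega(M)=\{(x,\xi):x\in M,\ \xi\in T_xM,\ \xi\perp\g x\},\qquad d\omega=\frac{dx\,d\xi}{\vol(Gx)} .
\]
Thus $\Omega(M)$ is the zero level of the momentum map in $T^*M$, and $d\omega$, taken over the orbits that are principal in $M$, is the lift of the Liouville measure of the symplectic quotient. Let $\mathcal V(M)$ be the measure of $\Omega(M)\cap\{p\le1\}$. The energy surface $\Sigma=\Omega(\X)\cap\{p=1\}$ carries the measure $d\ell=d\omega/dp$.

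The representation enters through three quantities. For $x$ on a principal orbit, let $\Pi_x$ be the orthogonal projection of $V_\chi$ onto the vectors fixed by the isotropy group $G_x$. Define the integer $e_\chi$ and the vector $\alpha_\chi(x)\in\g x$ by
\[
e_\chi=\tr\Pi_x,\qquad \tr\big(\Pi_x\,d\pi_\chi(Z)\big)=i\eklm{\alpha_\chi(x),Zx}\quad(Z\in\g).
\]
For $x$ on a wall $Y$, the group $G_x$ is transitive on the unit sphere of the normal space $W=(T_xY)^\perp$. With $\mathcal H_j(W)$ the harmonic polynomials on $W$ that are homogeneous of degree $j$, we form the finite sum
\[
\nu_\chi(Y)=\sum_{j\ge0}\Big(j-1+\frac{\dim W}{2}\Big)\dim\Hom_{G_x}\big(V_\chi,\mathcal H_j(W)\big).
\]
Finally, let $\n$ be the inner unit normal of $\partial\X$, and put $p_{x,\xi}(t)=p(x,\xi+t\n)$ for $(x,\xi)\in\Omega(\partial\X)$. Widom's functional \cite{widom82} is
\begin{gather*}
\mathcal B_f(a)=\frac1{8\pi^2}\int_\R\int_\R\frac{\mathcal U_f(a(s),a(t))}{(s-t)^2}\,ds\,dt,\\
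\mathcal U_f(u,v)=\int_0^1\frac{f((1-\sigma)u+\sigma v)-(1-\sigma)f(u)-\sigma f(v)}{\sigma(1-\sigma)}\,d\sigma .
\end{gather*}
We set $\gamma=(d-1)/m$ and $f_\gamma(u)=u^{-\gamma}$.

Our main result is Theorem \ref{thm:main}. It says that
\bq\label{eq:main}
N_\chi(\lambda)=c_0\,\lambda^{d/m}+(\cint+\cwall+\cbd)\,\lambda^{(d-1)/m}+o(\lambda^{(d-1)/m}),\qquad\lambda\to+\infty,
\eq
whenever the points of $\Sigma$ that return to their own $G$-orbit along a billiard trajectory of $p$ form a null set. Here $c_0=d_\chi e_\chi(2\pi)^{-d}\,\mathcal V(\X)$, and
\begin{align}
\cint&=-\frac{d_\chi}{(2\pi)^d}\int_\Sigma\big(e_\chi\,p_1-\eklm{\alpha_\chi,\partial_\xi p}\big)\,d\ell,\label{eq:cint}\\
\cwall&=-\frac{d_\chi}{2(2\pi)^{d-1}}\sum_Y\nu_\chi(Y)\,\mathcal V(Y\cap\X),\label{eq:cwall}\\
\cbd&=\frac{d_\chi e_\chi}{(d-1)(2\pi)^{d-1}}\int_{\Omega(\partial\X)\cap\{|\xi|=1\}}\mathcal B_{f_\gamma}(p_{x,\xi})\,\frac{d\omega}{d|\xi|}.\label{eq:cbd}
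\end{align}
All these integrals converge absolutely. Without the dynamical hypothesis, the remainder in \eqref{eq:main} is $O(\lambda^\gamma)$, and its mean over $[0,\lambda]$ is $o(\lambda^\gamma)$. The walls therefore act as an additional boundary, with a weight that depends on $\chi$, whereas the deeper strata do not contribute at this order.

There are two difficulties. The zero level $\Omega(\X)$ is singular, and $A$ is a nonlocal operator for which no parametrix of the wave group near $\partial\X$ is at hand. We deal with the first by a linear \L ojasiewicz inequality for the action, which takes the place of resolution of singularities. As to the second, we never describe a reflected wave. At distance $r$ from the boundary, every wave packet moves freely for a time much longer than $r$ in at least one time direction, and this suffices to compare traces. The remaining layer, whose width is a few wavelengths, is treated by passing to a half-space limit. For long times we use only a conservation law for the flux of defect measures through $\partial\X$.

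For trivial $G$, the second term was established by Duistermaat and Guillemin \cite{DG} on closed manifolds, and by Ivrii \cite{ivrii80} and Melrose \cite{melrose} for the Laplacian on manifolds with boundary, after Seeley \cite{seeley} had found the sharp remainder. Differential operators of higher order were treated by Vassiliev, see \cite{SV}. Their billiards may branch, and the theorem in \cite{SV} assumes, besides non-periodicity, that almost no point starts a trajectory with infinitely many reflections in finite time. For nonlocal operators, boundary terms in traces of smooth functions go back to Widom \cite{widom82,widom85}. In the case of the fractional Laplacian, the heat trace was studied by Ba\~nuelos and Kulczycki \cite{BK}, Riesz means by Frank and Geisinger \cite{FG}, and the counting function by Ivrii \cite{ivrii16}. In the presence of a group, the leading term on closed manifolds is due to Donnelly \cite{donnelly} and Br\"uning and Heintze \cite{BH79}. The latter also expanded the equivariant heat trace, allowing logarithmic terms \cite{BH84}. For general actions on closed manifolds, Ramacher \cite{ramacher} obtained the remainder $O(\lambda^\gamma(\log\lambda)^\Lambda)$, which is still larger than the second term.

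To our knowledge, \eqref{eq:main} is the first two-term formula for $N_\chi$ that allows arbitrary singular orbits. For trivial $G$ it extends the theorems of Ivrii and Vassiliev on the Dirichlet problem to all the operators $A$, and shows that the non-blocking hypothesis is unnecessary for them. In contrast to \cite{CR}, we do require a smooth boundary. Several of our tools have earlier sources. Tauberian estimates with a time scale depending on the distance to the boundary come from \cite{seeley}. The choice of a favourable time direction, and the use of a function increasing along the flow to isolate the singularity of the wave trace at $t=0$, are ideas of Ivrii, compare \cite{ivrii80,ivrii03}. Defect measures for boundary problems were introduced by G\'erard and Leichtnam \cite{GL}.

\section{Reduced spectral asymptotics and semiclassical operators}

In this section we fix notation and collect some facts from the semiclassical calculus, for which we refer to \cite{zworski}. Only the restriction of the kernel of $A_0$ to $\X\times\X$ matters. We may therefore replace $A_0$ by $\beta_0A_0\beta_0+\beta_1\eklm D^m\beta_1$, where $\beta_0^2+\beta_1^2=1$ is a smooth invariant partition, and $\beta_0$ equals $1$ near $\overline\X$ and is supported in a small neighbourhood of it. Then $A_0$ is uniformly elliptic on $\R^n$, self-adjoint and bounded from below. The form domain of $A$ consists of the functions in the Sobolev space of order $m/2$ that are supported in $\overline\X$. For small $h>0$ put
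\begin{gather*}
H=h^mA,\qquad E^\lambda=\1_{(-\infty,\lambda]}(H),\qquad U(t)=e^{-itH/h},
\end{gather*}
and define $H_0$, $E_0^\lambda$, $U_0(t)$ in the same way from $A_0$. Functions of $H$ are extended by zero to $\L^2(\R^n)$. Unless stated otherwise, all symbols and operators are invariant. We write $\tr_\chi B=\tr P_\chi B$, and denote by $\norm B_1$ and $\norm B_2$ the trace norm and the Hilbert--Schmidt norm of $P_\chi B$. The functions to be compared are
\[
N(\lambda)=\tr_\chi E^\lambda=N_\chi(h^{-m}\lambda),\qquad N_0(\lambda)=\tr_\chi(\1_\X E_0^\lambda).
\]

Let $\Op$ be the semiclassical Weyl quantization, and $\Sym$ the space of symbols all of whose derivatives decay rapidly in $\xi$, uniformly in $x$. Away from $\xi=0$, the operator $H_0$ is semiclassical with symbol $p+hp_1+\dots$. If $f\in\CT(\R)$ is constant near $0$, then
\bq\label{eq:fc}
f(H_0)=\Op\big(f(p)+hf'(p)p_1+O_\Sym(h^2)\big).
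\eq
Indeed, $H_0-z$ is elliptic near $\xi=0$ for $z$ close to $\supp f'$. By the Helffer--Sj\"ostrand formula, smoothing the symbol of $H_0$ there changes $f(H_0)$ only by $O(h^\infty)$, and the usual functional calculus applies. For $f$ supported in a fixed compact subset of $(0,\infty)$, each seminorm of the remainder is controlled by finitely many derivatives of $f$.

Let $\rho$ be the signed distance to $\partial\X$, positive in $\X$. Choose $r_0>0$ small, so that $\rho$ is smooth on the collar $\{|\rho|\le16r_0\}$. Fix an even function $\phi\in\CT(-2,2)$, equal to $1$ on $[-1,1]$ and non-increasing on $[0,\infty)$, such that $\sqrt\phi$, $\sqrt{1-\phi}$ and $\psi(s)=\1_{s>0}\sqrt{-s\phi'(s)}$ are smooth. With
\[
\phi_r=\phi(\rho/r),\qquad\psi_r=\psi(\rho/r),\qquad\Psi_\eps=\1_\X\sqrt{1-\phi_\eps},
\]
we have the partition
\bq\label{eq:partition}
\1_\X=\1_\X\,\phi_{Mh}+\int_{Mh}^\eps\psi_r^2\,\frac{dr}r+\Psi_\eps^2,\qquad Mh\le\eps\le r_0 .
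\eq

\begin{lemma}\label{lem:comm}
Let $\beta$ be $\phi_r$ or $\psi_r$, where $0<r\le 2r_0$, and put $K=\beta H_0(1-\phi_{2r})$. Then $[H_0,\beta]=[H_0,\beta]\phi_{2r}-K$, and for all $s,k\in\R$
\[
\norm{\eklm{rD}^s[H_0,\beta]\eklm{rD}^{1-m-s}}+\norm{\eklm{rD}^kK}\le C_{s,k}\,(h/r)^m .
\]
\end{lemma}

\begin{proof}
Let $q\in\CT(\R^n)$ equal $1$ near $0$, and dilate by $x=ry$. Then $r^mA_0q(rD)$ becomes uniformly bounded between any two Sobolev spaces, $r^mA_0(1-q(rD))$ acquires a symbol bounded in $S^m_{1,0}$, and the cut-off functions acquire bounded derivatives. The standard calculus gives the assertion.
\end{proof}

We shall use the following Tauberian estimate.

\begin{lemma}\label{lem:tauber}
Let $S\ge1$, and let $\mu,\mu_0$ be positive measures on $[-1/2,\infty)$ of mass at most $a$. Suppose that $\mu_0(I)\le a|I|$ for all intervals $I\subset[1/2,2]$ with $|I|\ge1/S$, and that $|\hat\mu-\hat\mu_0|\le a/S^2$ on $[-S,S]$. Then $|(\mu-\mu_0)(-\infty,\lambda]|\le Ca/S$ for $\lambda\in[2/3,3/2]$.
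\end{lemma}

\begin{proof}
The Beurling--Selberg functions \cite{vaaler} give a majorant and a minorant of $\1_{[-1,\lambda]}(u)$ that differ from it by $O(\eklm{S(u-\lambda)}^{-2}+\eklm{S(u+1)}^{-2})$, and whose Fourier transforms are bounded and supported in $[-S,S]$. Their integrals against $\mu-\mu_0$ are $O(a/S)$, and so is the integral of their difference against $\mu_0$.
\end{proof}

\section{Compact group actions and reduced traces}

We now compute $N_0$, which contains the contributions of the interior and of the walls. For the slice theorem and the stratification by orbit types see \cite{bredon}. Let $S_j$ be the union of the strata $Y$ with $\dim Y/G\le d-j$. It is a closed semialgebraic set, and $S_1$ is the set of non-principal points. Put $r_j(x)=\min(1,\dist(x,S_j))$. For an invariant set $B$ write $|B|_G=\int_Bd_Gx$, where $d_Gx=dx/\vol(Gx)$; this is the volume of $B/G$. We give $G$ a bi-invariant metric.

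\begin{lemma}\label{lem:orbits}
\begin{enumerate}
\item[(i)] $\vol(Gx\cap B(y,t))\le Ct^\kappa$ for all principal $x$, all $y$, and all $t>0$.
\item[(ii)] $|G\cdot B(y,t)|_G\le Ct^d$. Inside a fixed bounded set, and for $0<t\le\eps\le1$,
\[
|\{r_1\le t,\ r_2\le\eps\}|_G\le Ct\eps,\qquad|\{|\rho|\le t\}|_G\le Ct .
\]
\item[(iii)] If $x\in S_{j-1}\setminus S_j$, then $\dist(g,G_x)\le C|gx-x|/r_j(x)$ for all $g\in G$. In particular, $|Z|\le C|Zx|/r_j(x)$ for $Z\perp\g_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $k$-dimensional subset of a ball of radius $\eps$ that belongs to a fixed semialgebraic family has $k$-volume $O(\eps^k)$, and can be covered by $O((\eps/t)^k)$ balls of radius $t\le\eps$; see \cite[Chapter 5]{YC}. Applied to the orbits, this gives (i). By semialgebraic choice there is also such a family of subsets of $S_j\cap B(y,\eps)$ containing exactly one point of each orbit that meets this set. They have dimension at most $d-j$. Since the orbit map does not increase distances, the case $j=0$ gives the first bound in (ii). By the case $j=2$, the set $\{r_2\le\eps\}$ is covered modulo $G$ by $O(\eps^{2-d})$ balls of radius $C\eps$. By the case $j=1$, the part of each where $r_1\le t$ is covered modulo $G$ by $O((\eps/t)^{d-1})$ balls of radius $Ct$. This gives the second bound. The third holds because the collar has finite measure $|\cdot|_G$ and is equivariantly diffeomorphic to the product of $\partial\X$ with an interval.

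We prove (iii) with $\dist(x,S_j)$ in place of $r_j(x)$, by induction on the codimension of the space of fixed vectors. For fixed vectors $x$ there is nothing to prove. After splitting off that space we may assume, by homogeneity, that $|x|=1$; then $\dist(x,S_j)\le1$. By compactness and invariance it suffices to consider $x=x_0+w$, where $x_0$ is a given unit vector and $w\in N=(\g x_0)^\perp$ is small. Let $K=G_{x_0}$. If $g$ is not close to $K$, then $|gx-x|\ge c$. Otherwise $g=e^Zk$ with $k\in K$ and $Z\perp\g_{x_0}$ small, and the slice theorem gives
\[
|gx-x|\ge c\,(|Z|+|kw-w|),\qquad G_x=K_w .
\]
Moreover, $\dist(x,S_j)$ does not exceed the corresponding distance of $w$ for the action of $K$ on $N$. This action fixes $x_0\in N$, so the induction hypothesis applies to it and bounds $\dist(k,K_w)$ as required.
\end{proof}

By (i), $\int_G\eklm{k(gx-x)}^{-n-1}dg\le Ck^{-\kappa}/\vol(Gx)$. Applying this to the kernel of $\eklm{D/k}^{-2n}$, we obtain for every invariant function $w$ and every $k>0$
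\bq\label{eq:HS}
\norm{w\,\eklm{D/k}^{-n}}_2^2\le Ck^d\int|w|^2\,d_Gx .
\eq
In particular, the operator $K$ of Lemma \ref{lem:comm} satisfies
\bq\label{eq:K}
\norm K_2^2\le C(h/r)^{2m}r^{1-d}\le Ch^{1-d}\,(h/r),\qquad r\ge h .
\eq
The field $\alpha_\chi$ is $O(1/r_1)$, and $1/r_1$ is not integrable near a wall. However, $1/r_2$ is locally integrable with respect to $d_Gx$ by (ii), and we have

\begin{lemma}\label{lem:twist}
If $b\in\Sym$ is invariant, then $|\eklm{\alpha_\chi(x),\partial_\xi b(x,\xi)}|\le C_k\eklm\xi^{-k}/r_2(x)$ for $x$ principal, $\xi\perp\g x$, and all $k$.
\end{lemma}

\begin{proof}
We suppress the factor $\eklm\xi^{-k}$, which all bounds below inherit from $b$. Write the orthogonal projection of $u=\partial_\xi b(x,\xi)$ onto $\g x$ as $Zx$ with $Z\perp\g_x$. We have to show that $|Z|\le C/R$, where $R=r_2(x)$. By Lemma \ref{lem:orbits} (iii) we may assume that $r_1(x)/R$ is small. Then $x=x_0+w$, where $x_0$ lies on a wall $Y$, $w\in W=(T_{x_0}Y)^\perp$, and $|w|=r_1(x)$. Decompose $Z=Z'+Z''$ with $Z'\perp\g_{x_0}$ and $Z''\in\g_{x_0}$. The component of $Zx$ in $\g x_0$ is $Z'x_0+O(|Z'||w|)$, so (iii), applied at $x_0$, gives $|Z'|\le C/R$.

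For the same reason, $\xi\perp\g x$ implies that $\xi$ lies within $C|\xi||w|/R$ of a vector $\xi_0\perp\g x_0$ whose $W$-component is parallel to $w$. The restriction of $b(x_0,\cdot)$ to $(\g x_0)^\perp$ is radial in the $W$-variables. Hence $\partial_\xi b(x_0,\xi_0)$ is orthogonal to $Z''w=Z''x$, and
\[
|Z''w|^2=\eklm{u,Z''w}-\eklm{Z'w,Z''w}\le C|Z''w|\,|w|/R .
\]
Since $G_{x_0}$ is transitive on the sphere of $W$ and $Z''\perp\g_{x_0}\cap\g_w$, we have $|Z''w|\ge c|Z''||w|$. Thus $|Z''|\le C/R$.
\end{proof}

For an invariant symbol $b\in\Sym$ we can therefore define
\begin{align*}
L_0(b)&=\frac{d_\chi e_\chi}{(2\pi)^d}\int_{\Omega(\X)}b\,d\omega,\\
L_1(b)&=-\frac{d_\chi}{(2\pi)^d}\int_{\Omega(\X)}\eklm{\alpha_\chi,\partial_\xi b}\,d\omega-\frac{d_\chi}{2(2\pi)^{d-1}}\sum_Y\nu_\chi(Y)\int_{\Omega(Y\cap\X)}b\,d\omega .
\end{align*}

\begin{proposition}\label{prop:trace}
One has $\tr_\chi(\1_\X\Op(b))=h^{-d}L_0(b)+h^{1-d}L_1(b)+o(h^{1-d})$. The sum of the last two terms is bounded by $h^{1-d}$ times a fixed seminorm of $b$.
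\end{proposition}

\begin{proof}
Let $\mathcal K$ be the kernel of $\Op(b)$. The trace is the integral over $\X$ of
\[
k_h(x)=d_\chi\int_G\overline{\chi(g)}\,\mathcal K(x,gx)\,dg,\qquad\text{and}\qquad|k_h(x)|\le\frac{Ch^{-d}}{\vol(Gx)} .
\]
Suppose first that $r=r_1(x)\ge h$. By Lemma \ref{lem:orbits} (i), the elements with $|gx-x|\ge cr$ contribute $O((h/r)^\infty)$ times this bound. By (iii), the others have the form $g=e^Zk$ with $k\in G_x$, $Z\perp\g_x$, and $|Z|\le C|y|/r$, where $y=Zx$. We have $\mathcal K(x,gx)=\mathcal K(e^{-Z/2}x,e^{Z/2}x)$. These two points have midpoint $x+O(|y|^2/r)$ and difference $-y+O(|y|^3/r^2)$. Since ${\rm ad}\,Z$ is skew, the invariant probability measure on $G/G_x$ is $(1+O(|Z|^2))\,dy/\vol(Gx)$. Furthermore,
\[
\int_{G_x}\overline{\chi(e^Zk)}\,dk=e_\chi-i\eklm{\alpha_\chi(x),y}+O(|y|^2/r^2).
\]
Fourier inversion in $y\in\g x$ now gives
\bq\label{eq:density}
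k_h(x)=\frac{d_\chi}{(2\pi h)^d\vol(Gx)}\Big(\int_{(\g x)^\perp}\big(e_\chi b-h\eklm{\alpha_\chi,\partial_\xi b}\big)\,d\xi+O(h^2/r^2)\Big).
\eq
By Lemma \ref{lem:orbits} (ii), the error term integrates to $O(h^{1-d}/M)$ over $\{r_1\ge Mh\}$, and $|\{r_1\le Mh\}|_G=O(Mh)$. Taking $M=1$ proves the second assertion. For the first, it remains to integrate $k_h$, minus the leading term of \eqref{eq:density}, over $\{r_1\le Mh\}$, and to let first $h\to0$ and then $M\to\infty$.

The part where $r_2\le\eps$ contributes $O(\eps Mh^{1-d})$. We can thus restrict ourselves to points $x=x_0+hw$, with $x_0$ in a compact subset of a wall $Y$, $w\in W$ and $|w|\le M$. Note that $Y$ is transversal to $\partial\X$, because $\n(x_0)$ is fixed by $K=G_{x_0}$ and hence tangent to $Y$. Write $g=e^Zk$ with $k\in K$, and integrate over $Zx_0\in\g x_0$ as before. The integral of $h^{d-1}k_h$ converges to
\[
\frac{d_\chi}{(2\pi)^{d-1}}\int\tr_{\L^2(W)}\Big(\1_{|w|\le M}\int_K\overline{\chi(k)}T(k)\,dk\ \beta(|D_w|)\Big)\,d\omega(x_0,\xi),
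\]
where $(x_0,\xi)\in\Omega(Y\cap\X)$, and $\beta(|\eta|)=b(x_0,\xi+\eta)$ for $\eta\in W$. On $\mathcal H_j(W)$ the integral over $K$ has trace $e_j=\dim\Hom_K(V_\chi,\mathcal H_j(W))$, and $\sum e_j=e_\chi$ by Frobenius reciprocity. The corresponding radial operator is diagonalized by the Hankel transform of order $\nu=j-1+\dim W/2$. The leading term of \eqref{eq:density} gives the same integral with the trace replaced by $e_\chi\frac M\pi\int_0^\infty\beta$. The difference of the two integrands is therefore
\[
\sum_je_j\int_0^\infty\beta(t/M)\,R_\nu(t)\,\frac{dt}t,\qquad R_\nu(t)=\int_0^tsJ_\nu(s)^2\,ds-\frac t\pi .
\]
Now $R_\nu(t)=O(t)$ at $0$, and $R_\nu(t)=-\frac1{2\pi}\cos(2t-\nu\pi)+O(1/t)$ at infinity. As $M\to\infty$, each integral thus tends to a constant multiple of $\beta(0)$. To find the constant, take $\beta(t)=e^{-t^2}$. By Weber's formula and the Laplace transform of $I_\nu$, it equals
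\[
\frac12\int_0^\infty\Big(e^{-s}I_\nu(s)-\frac1{\sqrt{2\pi s}}\Big)ds=\frac12\lim_{u\to0}\Big(\frac{e^{-\nu u}}{\sinh u}-\frac1{2\sinh(u/2)}\Big)=-\frac\nu2 .
\]
This yields the wall term of $L_1(b)$.
\end{proof}

To pass from fixed test functions to energy intervals of length $h$ we need

\begin{lemma}\label{lem:normal}
There is $\delta>0$ with the following property. Let $B=\Op(b+O_\Sym(h))$ be microlocalized in $\{1/8\le p\le8\}$, and let $w$ be $\1_\X$ or $\phi_r$, $r\le2r_0$. Then for $|s|\le\delta/h$
\begin{gather}
|\tr_\chi(w\,e^{-isH_0}B)|\le C\eklm s^{-2}h^{-d}\int w\,d_Gx,\label{eq:normal1}\\
|\tr_\chi(\1_\X\,e^{-isH_0}B)-h^{-d}L_0(e^{-isp}b)|\le C\eklm s^{-2}h^{1-d}.\label{eq:normal2}
\end{gather}
\end{lemma}

\begin{proof}
Without the factor $\eklm s^{-2}$, the first estimate follows from \eqref{eq:HS} and the Cauchy--Schwarz inequality. Indeed, $B=f(H_0)B+O(h^\infty)$ for a suitable $f\in\CT(0,\infty)$, and $f(H_0)$ commutes with $e^{-isH_0}$. By \eqref{eq:fc} and Proposition \ref{prop:trace}, the second estimate holds with $\eklm s^{k_0}$ in place of $\eklm s^{-2}$, where $k_0$ does not depend on $B$.

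We may assume that $B$ is microlocalized near the orbit of a point $z_0=(x_0,\xi_0)$. If $\xi_0\not\perp\g x_0$, then $P_\chi B=O(h^\infty)$, since $h^2$ times the Casimir operator is elliptic there and is $O(h^2)$ on the range of $P_\chi$. So let $\xi_0\perp\g x_0$. We claim that there is an invariant semiclassical differential operator $\tau$ which commutes with all the functions $w$, and whose principal symbol satisfies $\{p,\tau\}(z_0)\ne0$.

The Hamilton vector of $p$ at $z_0$ is fixed by $G_{z_0}$. It is not tangent to $Gz_0$, because the canonical one-form takes the value $mp$ on it and vanishes on the orbit. By the slice theorem some invariant function has non-zero derivative in this direction. By approximation and averaging, it can be taken polynomial in $\xi$. This settles the case $|\rho(x_0)|>4r_0$, where $w$ is locally constant. If $|\rho(x_0)|\le4r_0$ and $\{p,\rho\}(z_0)\ne0$, take for $\tau$ a function of $\rho$. If $\{p,\rho\}(z_0)=0$, apply the previous argument, in the product decomposition of the collar, to the component of the Hamilton vector in $T^*\partial\X$. This gives a tangential operator, which commutes with every function of $\rho$.

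By Egorov's theorem, $U_0(-t)\tau U_0(t)-\tau=tC_t$ microlocally, where $C_t$ depends smoothly on $t$ and is elliptic near $Gz_0$ for $|t|\le\delta$. By compactness, $\delta$ can be chosen independent of $z_0$. With $B'=C_t^{-1}B$ we get
\[
[\tau,U_0(t)B']=U_0(t)\big(tB+[\tau,B']\big)+O(h^\infty).
\]
Multiplied by $wP_\chi$, the left-hand side has trace zero, and $[\tau,B']=O(h)$. Putting $t=hs$ and iterating, we find for $|s|\ge1$ and every $k$
\[
\tr_\chi(w\,e^{-isH_0}B)=s^{-k}\tr_\chi\big(w\,e^{-isH_0}B_k(hs)\big)+O(h^\infty)\int w\,d_Gx,
\]
with operators $B_k(t)$ of the same kind as $B$, smooth in $t$. This proves \eqref{eq:normal1}. For $w=\1_\X$ the right-hand side is $s^{-k}h^{-d}L_0(e^{-isp}b_k)+O(h^{1-d}|s|^{k_0+1-k})$, where $b_k$ is the principal symbol of $B_k(0)$. Letting $h\to0$ for fixed $s$ shows that $s^{-k}L_0(e^{-isp}b_k)=L_0(e^{-isp}b)$, and \eqref{eq:normal2} follows.
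\end{proof}

Majorizing the indicator function of an interval by a function with small Fourier support, we deduce from \eqref{eq:normal1} that
\bq\label{eq:window}
\tr_\chi\big(w\,\1_{[\lambda,\lambda+h]}(H_0)\big)\le Ch^{1-d}\int w\,d_Gx,\qquad\lambda\in[1/2,2].
\eq

\begin{proposition}\label{prop:free}
Let $\zeta$ be a Schwartz function with $\hat\zeta\in\CT(-\delta,\delta)$ and $\hat\zeta=1$ near $0$. For $\lambda\in[3/4,5/4]$ one has
\[
\int N_0(\lambda+hs)\,\zeta(s)\,ds=c_0\lambda^{d/m}h^{-d}+(\cint+\cwall)\lambda^\gamma h^{1-d}+o(h^{1-d}).
\]
\end{proposition}

\begin{proof}
For $f$ as in \eqref{eq:fc}, Proposition \ref{prop:trace} and homogeneity give
\bq\label{eq:macro}
\tr_\chi(\1_\X f(H_0))=\int_0^\infty f(u)\,d\big(c_0u^{d/m}h^{-d}+(\cint+\cwall)u^\gamma h^{1-d}\big)+o(h^{1-d}).
\eq
On $[-1,\infty)$ write $\1_{(-\infty,\lambda]}=f_1+k$, with $f_1$ smooth and $k$ supported in $[2/3,3/2]$. Choose $f_2\in\CT(1/2,2)$ equal to $1$ near this interval. Up to $O(h^\infty)$, the integral in question is
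\[
\tr_\chi(\1_\X f_1(H_0))+\frac1{2\pi}\int\hat k(s)\,\hat\zeta(hs)\tr_\chi\big(\1_\X e^{isH_0}f_2(H_0)\big)\,ds .
\]
We apply \eqref{eq:macro} to $f_1$ and, for each $s$, to $e^{isu}f_2(u)$. By \eqref{eq:normal2} we may use dominated convergence. The resulting coefficients decay rapidly in $s$, so that $\hat\zeta(hs)$ can be replaced by $1$.
\end{proof}

\section{Comparison of the spectral projections near the boundary}

In this section we show that the middle term of \eqref{eq:partition} contributes little to $N-N_0$. We begin with an a priori bound.

\begin{lemma}\label{lem:apriori}
For fixed $\lambda$ and $h\le r\le2r_0$ one has $\norm{\eklm{hD}^{m/2}\phi_rE^\lambda}_2^2\le Ch^{-d}r$. Moreover, $N(\lambda)\le Ch^{-d}$.
\end{lemma}

\begin{proof}
Call the first quantity $\mathcal N(r)$, and put $m'=\max(0,m/2-1)$. If $Hu=\lambda'u$ with $\lambda'\le\lambda$, then
\[
(H_0\phi_ru,\phi_ru)=\lambda'\norm{\phi_ru}^2+\big([H_0,\phi_r]\phi_{2r}u-Ku,\phi_ru\big).
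\]
G{\aa}rding's inequality and Lemma \ref{lem:comm} yield
\[
\norm{\eklm{hD}^{m/2}\phi_ru}\le C\norm{\eklm{hD}^{m'}\phi_{2r}u}+C\norm{Ku} .
\]
We square this and sum over the eigenfunctions in the range of $P_\chi$. Using $\eklm\xi^{2m'}\le\eta\eklm\xi^m+C_\eta\eklm\xi^{-2n}$ with small $\eta$, together with \eqref{eq:HS} and \eqref{eq:K}, we get
\[
\mathcal N(r)\le\tfrac14\mathcal N(2r)+Ch^{-d}r .
\]
The same argument without cut-off gives $\norm{\eklm{hD}^{m/2}E^\lambda}_2^2\le Ch^{-d}$, and the lemma follows by iteration.
\end{proof}

\begin{proposition}\label{prop:shell}
Uniformly for $\lambda\in[2/3,3/2]$ and $h\le r\le r_0$,
\[
|\tr_\chi\psi_r^2(E^\lambda-E_0^\lambda)|\le Ch^{1-d}\,\theta,\qquad\theta=r^{1/2}+(h/r)^{1/2}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:apriori} and \eqref{eq:HS} we may assume that $h/r$ is small. Choose a smooth partition $f_-^2+f_0^2+f_+^2=1$ on $\R$, with supports in $(-\infty,1/3]$, $[1/4,4]$ and $[3,\infty)$ respectively, and put $Q=\psi_rf_0(H_0)^2\psi_r$. For $E=E^\lambda$ as well as for $E=E_0^\lambda$,
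\bq\label{eq:split}
\tr_\chi\psi_r^2E=\norm{f_-(H_0)\psi_r}_2^2+\tr_\chi QE-\norm{f_-(H_0)\psi_r(1-E)}_2^2+\norm{f_+(H_0)\psi_rE}_2^2 .
\eq

\emph{The elliptic region.} We first show that the last two terms are $O(h^{2-d}/r)$. For $E_0^\lambda$ this follows from the symbolic calculus and \eqref{eq:HS}. If $Hu=\lambda'u$, then $(H_0-\lambda')\psi_ru=[H_0,\psi_r]u$. Dividing by $H_0-\lambda'$ on the support of $f_\pm$ and summing, we find
\begin{align*}
\norm{f_-(H_0)\psi_r(1-E^\lambda)}_2&\le C\norm{[H_0,\psi_r]\phi_{2r}f_-(H_0)}_2+C\norm K_2,\\
\norm{f_+(H_0)\psi_rE^\lambda}_2&\le C\norm{H_0^{-1}f_+(H_0)[H_0,\psi_r]}\,\norm{\phi_{2r}E^\lambda}_2+C\norm K_2 .
\end{align*}
The operator norm in the second line is $O(h/r)$ by Lemma \ref{lem:comm}, so that Lemma \ref{lem:apriori} and \eqref{eq:K} settle this line. In the first we decompose into dyadic frequencies $k\ge1/r$. By Lemma \ref{lem:comm} and \eqref{eq:HS}, and since $2m-2+d>0$,
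\[
\norm{[H_0,\psi_r]\phi_{2r}f_-(H_0)}_2^2\le C(h/r)^{2m}\sum_k(rk)^{2m-2}\,k^dr\,\eklm{hk}^{-2m-d}\le Ch^{2-d}/r .
\]

\emph{Propagation in one time direction.} We use symbols satisfying
\[
|\partial_x^\alpha\partial_\xi^\beta b|\le C_{\alpha\beta}\,r^{-|\alpha|}\theta^{-|\beta|}.
\]
Their calculus has the small parameter $h/(r\theta)\le(h/r)^{1/2}$, and we call a term \emph{negligible} if it is $O((h/r)^\infty)$. Choose real symbols $b_\pm$ of this class, supported in
\[
\{r/2\le\rho\le4r,\ \ 1/8\le p\le8,\ \ \pm\{p,\rho\}\ge-2\theta\},
\]
and equal to $1$ near the part of the essential support of $Q$ where $\pm\{p,\rho\}\ge-\theta$. Put $B_\pm=\Op(b_\pm)$ and $t_0=cr/\theta\le c\sqrt r$, with $c$ small. Along a Hamilton trajectory starting in $\supp b_\pm$ we have
\[
\rho\ge r/2-2\theta|t|-Ct^2\ge r/4\qquad\text{for }0\le\pm t\le t_0 .
\]
In the variables $(x/r,\xi/\theta)$, the vector field $t_0\{p,\cdot\}$ has bounded derivatives of every positive order, so its flow preserves the symbol class for bounded times. All further terms in the expansion of $(t_0/h)[H_0,\Op(b)]$ gain a power of $h/r$. The usual proof of Egorov's theorem therefore produces, for $0\le\pm t\le t_0$, operators $B_\pm(t)$ with kernels in $\CT(\X\times\X)$ such that
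\[
B_\pm(0)-B_\pm\qquad\text{and}\qquad t_0\big(\partial_tB_\pm(t)+\tfrac ih[H_0,B_\pm(t)]\big)
\]
are negligible. Since $HB_\pm(t)=\1_\X H_0B_\pm(t)$, Duhamel's formula shows that both $U(t)B_\pm(0)$ and $U_0(t)B_\pm(0)$ equal $B_\pm(t)U_0(t)$ up to negligible terms. Thus $D(t)=U(t)-U_0(t)$ satisfies
\[
\norm{D(t)B_+}+\norm{B_-D(t)}=O((h/r)^\infty),\qquad0\le t\le t_0,
\]
where for the second term we used $D(t)^*=D(-t)$. Now write
\[
Q=B_+Q+(1-B_+)QB_-+(1-B_+)Q(1-B_-).
\]
By \eqref{eq:HS}, $\norm Q_1\le Ch^{-d}r$. The symbol of the last term is negligible and decays rapidly in $\rho/r$ and $\xi$, so its norm $\norm\cdot_1$ is negligible compared with $h^{-d}r$, again by \eqref{eq:HS}. By cyclicity of the trace,
\[
\tr_\chi QD(t)=h^{-d}r\,O((h/r)^\infty)
\]
for $0\le t\le t_0$, and by complex conjugation for $|t|\le t_0$.

We can now apply Lemma \ref{lem:tauber} to $\mu=\tr_\chi(Q\,dE^\lambda)$ and $\mu_0=\tr_\chi(Q\,dE_0^\lambda)$, with $a=Ch^{-d}r$ and $S=t_0/h\le(r/h)^{3/2}$. The hypothesis on $\mu_0$ follows from \eqref{eq:window}, because $Q\le C\phi_{2r}$. We obtain $|\tr_\chi Q(E^\lambda-E_0^\lambda)|\le Ca/S\le Ch^{1-d}\theta$.
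\end{proof}

The proof also applies to $\Psi_\eps$ in place of $\psi_r$, for fixed $\eps$. The last two terms of \eqref{eq:split} are then $O(h^{2-d})$, and by the ordinary Egorov theorem $\hat\mu-\hat\mu_0=O(h^\infty)$ on $[-\delta_\eps/h,\delta_\eps/h]$ for some $\delta_\eps\in(0,\delta)$. Consequently,
\bq\label{eq:interior}
\tr_\chi\Psi_\eps^2(E^\lambda-E_0^\lambda)=O(h^{1-d}),\qquad\int\tr_\chi\Psi_\eps^2(E^{\lambda+hs}-E_0^{\lambda+hs})\,\zeta(s)\,ds=O(h^{2-d}).
\eq
The first estimate is uniform for $\lambda\in[2/3,3/2]$. The second holds for $\lambda\in[3/4,5/4]$ and $\hat\zeta\in\CT(-\delta_\eps,\delta_\eps)$.

\section{Computation of the boundary term}

We turn to the first term of \eqref{eq:partition}. For $(x,\xi)\in\Omega(\partial\X)$ let $\W^0=p_{x,\xi}(D)$ act in $\L^2(\R)$, and let $\W$ be its Friedrichs realization on the positive half-line. We denote by $\1_\pm$ the indicator functions of the two half-lines. For a family of operators depending on $(x,\xi)$, put
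\[
\Tr(\cdot)=\frac{d_\chi e_\chi}{(2\pi)^{d-1}}\int_{\Omega(\partial\X)}\tr(\cdot)\,d\omega .
\]

\begin{lemma}\label{lem:layer}
Let $M\ge1$ and $\beta_M=\1_+\phi(\cdot/M)$. Uniformly for $\lambda\in[2/3,3/2]$,
\[
h^{d-1}\tr_\chi(\phi_{Mh}E^\lambda)\to\Tr(\beta_M\1_{\W\le\lambda}),\qquad h^{d-1}\tr_\chi(\1_\X\phi_{Mh}E_0^\lambda)\to\Tr(\beta_M\1_{\W^0\le\lambda}).
\]
\end{lemma}

\begin{proof}
Let $\mathfrak A$ be the linear span of the finite products of factors $\1_\X$ and $\Op(b)$, $b\in\Sym$, in which at least one factor of the second kind occurs. Replacing $\1_\X$ by $\1_+$ and $\Op(b)$ by $b(x,\xi+D\n)$, we assign to $B\in\mathfrak A$ operators $B_{x,\xi}$ in $\L^2(\R)$. They depend continuously on $\xi\in T_x\partial\X$, and they are the tangential Fourier components of the strong limit of $B$ under magnification by $1/h$ at $x$. Hence $\norm{B_{x,\xi}}\le\limsup_{h\to0}\norm B$, and the assignment extends to a homomorphism on the closure $\overline{\mathfrak A}$ with respect to this seminorm. For radial $q\in\CT(\R^n)$ and $B\in\overline{\mathfrak A}$ we claim that
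\bq\label{eq:blowup}
h^{d-1}\norm{q(hD)\1_\X\phi_{Mh}^{1/2}B}_2^2\longrightarrow\Tr\big|q(\xi+D\n)\beta_M^{1/2}B_{x,\xi}\big|^2 .
\eq
By \eqref{eq:HS} it suffices to consider $B\in\mathfrak A$. The squared norm is then $\tr_\chi$ of an operator whose kernel is $O(h^{-n}\eklm{(x-y)/h}^{-\infty})$, is supported where $|\rho(x)|\le2Mh$, and converges after magnification at any boundary point. At a principal point $x\in\partial\X$, the magnified orbits converge to translates of $\g x$. The average of $\overline\chi$ over $G_x$ is $e_\chi$, and integration over $\g x$ restricts the Fourier transform to $\xi\perp\g x$. This gives \eqref{eq:blowup}, since by Lemma \ref{lem:orbits} the integrable function $C/\vol(Gx)$ is a majorant on $\partial\X$.

We next show that $R=(H+1)^{-1}$ belongs to $\overline{\mathfrak A}$. By \eqref{eq:fc} this is true of $S=(H_0+1)^{-1/2}$, and hence of
\[
R_\Lambda=(H_0+1+\Lambda\1_{\X^c})^{-1}=S(1+\Lambda S\1_{\X^c}S)^{-1}S\ \ge R,\qquad\Lambda>0 .
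\]
Let $V$ be a compactly supported vector field equal to $\nabla\rho$ near $\partial\X$. For $\eta>0$ let $Ju(x)$ be the average of $u(x-\eta h(2V(x)+y))$ against a smooth probability density in $|y|<1$. Write $\mathfrak q[u]=((H_0+1)u,u)$. Since $J$ is an average of substitutions that are $O(h)$-close to the identity, $\mathfrak q[Ju]\le(1+Ch)\mathfrak q[u]$. Also $\norm{Ju-u}^2\le o(1)\mathfrak q[u]$ as $\eta\to0$, uniformly in $h$. Now let $\norm f=1$, $u=R_\Lambda f$, and $v=J\1_\X u\in\CT(\X)$. Then $\mathfrak q[Ju-v]\le C_\eta\norm{\1_{\X^c}u}^2\le C_\eta/\Lambda$, and therefore
\[
(Rf,f)\ge2\,{\rm Re}(f,v)-\mathfrak q[v]\ge(R_\Lambda f,f)-o_{\eta\to0}(1)-Ch-C_\eta\Lambda^{-1/2}.
\]
Thus $R_\Lambda\to R$ in our seminorm as $\Lambda\to\infty$. Monotone convergence of forms gives $R_{x,\xi}=(\W+1)^{-1}$.

It follows that \eqref{eq:blowup} applies to $f(H)$ and $f(H_0)$, with the limits $f(\W)$ and $f(\W^0)$, for every continuous $f$ of compact support. By Lemma \ref{lem:apriori} and \eqref{eq:HS} we may let $q$ increase to $1$. The spectral measures in question therefore converge vaguely. Replacing $\xi$ by $t\xi$ multiplies $\W$ and $\W^0$ by $t^m$, up to a dilation. A given $\lambda>0$ is thus an eigenvalue for at most countably many points of each ray, and the limit measures have no atoms. This implies the lemma.
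\end{proof}

\begin{proposition}\label{prop:boundary}
Uniformly for $\lambda\in[2/3,3/2]$, and with $C$ independent of $\eps\le r_0$,
\[
\big|h^{d-1}\tr_\chi\1_\X\phi_\eps(E^\lambda-E_0^\lambda)-\cbd\lambda^\gamma\big|\le C\eps^{1/2}+o(1),\qquad h\to0 .
\]
\end{proposition}

\begin{proof}
Put $c(M)=\Tr\beta_M(\1_{\W\le1}-\1_{\W^0\le1})$. By scaling, the same expression at the level $\lambda$ equals $\lambda^\gamma c(M\lambda^{1/m})$. Lemma \ref{lem:layer} and Proposition \ref{prop:shell} show that $|c(M')-c(M)|\le CM^{-1/2}$ for $M'\ge M\ge1$. Hence $c$ is bounded on $(0,\infty)$ and has a limit $c_\infty$. By \eqref{eq:partition}, the same two results give the assertion with $c_\infty$ in place of $\cbd$. It remains to compute $c_\infty$.

For $j>0$ let $a$ be the outer function with $|a|^2=(p_{x,\xi}+j)^{-1}$ whose inverse Fourier transform $\check a$ is supported in $[0,\infty)$. By Beurling's theorem, the form domain of $\W$ is $a(D)\L^2(0,\infty)$. Hence $(\W+j)^{-1}=a(D)\1_+\bar a(D)$, and
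\[
\1_+(\W^0+j)^{-1}\1_+-(\W+j)^{-1}=\1_+a(D)\1_-\bar a(D)\1_+\ge0 .
\]
The trace of this operator is $\int_0^\infty t|\check a(t)|^2dt$. Carleson's formula \cite{carleson} for the Dirichlet integral of an outer function states that
\bq\label{eq:carleson}
\int_0^\infty t|\check a(t)|^2dt=\frac1{8\pi^2}\iint\frac{(|a(s)|^2-|a(t)|^2)(\log|a(s)|^2-\log|a(t)|^2)}{(s-t)^2}\,ds\,dt .
\eq
Evaluating $\mathcal U_f$ for $f(u)=(u+j)^{-1}$, we see that this means
\bq\label{eq:widom}
\tr\big(f(\W)-\1_+f(\W^0)\1_+\big)=\mathcal B_f(p_{x,\xi}).
\eq
By partial fractions, \eqref{eq:widom} holds for the convex function $f(u)=\prod_{j=1}^k(u+j)^{-1}$, where we take $k>d/m$.

Rescaling $s$ and $t$ by $\eklm\xi$ shows that \eqref{eq:carleson} is $O(\eklm\xi^{-m})$. So are the norm of $(\W^0+j)^{-1}$ and the Hilbert--Schmidt norm of $\1_-(\W^0+j)^{-1}\1_+$. Multiplying out, we find that for our $f$ the operator in \eqref{eq:widom} has trace norm $O(\eklm\xi^{-mk})$, which is integrable. We may therefore let $M\to\infty$ in the identity
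\[
\Tr\beta_M\big(f(\W)-f(\W^0)\big)=-\int_0^\infty f'(\lambda)\,\lambda^\gamma c(M\lambda^{1/m})\,d\lambda,
\]
and obtain
\[
\frac{d_\chi e_\chi}{(2\pi)^{d-1}}\int_{\Omega(\partial\X)}\mathcal B_f(p_{x,\xi})\,d\omega=c_\infty\,\gamma\int_0^\infty f(\lambda)\lambda^{\gamma-1}d\lambda .
\]
On the left we pass to polar coordinates in $\xi$. Since $\mathcal U_f\le0$, the order of integration is irrelevant. We have $\mathcal B_f(p_{x,t\xi})=\mathcal B_{f(t^m\cdot)}(p_{x,\xi})$ and
\[
\int_0^\infty f(t^mu)\,t^{d-2}dt=\frac{f_\gamma(u)}m\int_0^\infty f(\lambda)\lambda^{\gamma-1}d\lambda .
\]
As $m\gamma=d-1$, the integral \eqref{eq:cbd} converges, and $c_\infty=\cbd$.
\end{proof}

Combining this proposition with \eqref{eq:window} and \eqref{eq:interior}, we get, uniformly for $\lambda\in[3/4,5/4]$,
\bq\label{eq:windowH}
N(\lambda+h)-N(\lambda)\le Ch^{1-d},\qquad\tr_\chi\phi_\eps(E^{\lambda+h}-E^\lambda)\le\big(C\eps^{1/2}+o(1)\big)h^{1-d}.
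\eq

\section{Reduced billiards and eigenvalues in short intervals}

The Hamilton flow of $p$ preserves the momentum map and the measure $d\ell$. A maximal integral curve in $\Sigma$ will be called a \emph{chord}. For $(x,\xi)\in\Omega(\partial\X)$, a point $(x,\xi+t\n)$ with $p_{x,\xi}(t)=1$ is \emph{departing} if $p_{x,\xi}'(t)>0$, and \emph{arriving} if $p_{x,\xi}'(t)<0$.

\begin{definition}
A \emph{billiard trajectory} follows chords and makes finitely many reflections. A reflection is an instantaneous jump from an arriving point to any departing point over the same $(x,\xi)\in\Omega(\partial\X)$. A point $z\in\Sigma$ is \emph{relatively periodic} if some billiard trajectory of positive duration leads from $z$ to a point of $Gz$.
\end{definition}

\begin{assumption}\label{ass}
The relatively periodic points form a null set in $(\Sigma,d\ell)$.
\end{assumption}

Since $\{p,\rho\}=p'_{x,\xi}$ on the boundary, the flux of $d\ell$ through $\partial\X$ is the measure $d\omega$ on $\Omega(\partial\X)$, counted once for each departing or arriving point. We write $\sum^+$ and $\sum^-$ for sums over the departing and the arriving points above $(x,\xi)$. By Sard's theorem, the chords with a tangential end fill a null set, and the roots of $p_{x,\xi}=1$ are simple for almost all $(x,\xi)$. Reflections preserve null sets. Hence for almost every $z\in\Sigma$, only finitely many trajectories of a given duration and with a given number of reflections end at $z$.

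Let $\zeta$ be a real Schwartz function, and put
\[
v=h^{(d-1)/2}P_\chi\,\zeta\big((H-1)/h\big).
\]
We regard Hilbert--Schmidt operators as Hilbert space valued $\L^2$-functions, on which operators act from the left. By \eqref{eq:windowH}, $v$ is bounded, $(H-1)v=O(h)$, and $\limsup\norm{\phi_\eps v}^2\le C\eps^{1/2}$. After passing to a subsequence, $v$ has a semiclassical defect measure $\m$. It is carried by $\Sigma$, and no mass is lost at the boundary or at infinite frequency.

\begin{lemma}\label{lem:measure}
One has $\m=g\,d\ell$, where $g$ is constant along chords, and the total flux $F=\int_{\Omega(\partial\X)}\sum^-g\,d\omega$ is finite.
\end{lemma}

\begin{proof}
Invariance under the flow in $\Sigma$ follows as usual from $(H-1)v=O(h)$ and $[H,vv^*]=0$. Suppose that the chord through $z$ extends over the time interval $[-t_0,t_0]$, where $t_0\le\min(\delta,1)$. If $B=\Op(b)$ is microlocalized close to $Gz$, then $U(t)B=U_0(t)B+O(h^\infty)$ for $|t|\le t_0$. Fix $\Theta\in\L^1(\R)$ with $\Theta(s)\ge\eklm s^{-2}$ and $\supp\hat\Theta\subset[-1,1]$. Then $\zeta(s)^2\le C\Theta(t_0s)$, and \eqref{eq:normal2} gives
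\[
\int|b|^2d\m\le C\lim h^{d-1}\tr_\chi\Big(\Theta\big(t_0(H_0-1)/h\big)BB^*\Big)=\frac{C'}{t_0}\int|b|^2d\ell .
\]
Thus $\m$ has a density, and by invariance $g\le C(1+1/L)$ on a chord of duration $L$. Since the second derivative of $\rho$ along the flow is bounded in the collar, $L\ge c|\{p,\rho\}|$ at either end of the chord. The flux is $g|\{p,\rho\}|$ times the finite measure $d\ell/d\rho$, and is therefore finite.
\end{proof}

Let $B=\Op(b)$, where $b$ is real and compactly supported in $T^*\X\setminus0$, and put $v_B(t)=U(t)vB$. Along a further subsequence, $v_B(t)$ has for each $t$ a defect measure $\m_B(t)\le C\m$, which depends continuously on $t$ and is transported by the flow in $\Sigma$. Its density $g_B(t,z)$ is thus constant along chords in space-time. The next lemma takes the place of a theorem on the propagation of singularities.

\begin{lemma}\label{lem:flux}
Suppose that $\m_B(0)$ is carried by a compact set $V\subset\Sigma$. For $t>0$ let $V^k(t)$ be the set of endpoints of the trajectories of duration $t$ that start in $V$ and make fewer than $k$ reflections. Then
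\[
\m_B(t)\big(\Sigma\setminus V^k(t)\big)\le\frac1k\int_0^t\int_{\Omega(\partial\X)}{\textstyle\sum^-}g_B\,d\omega\,dt' .
\]
\end{lemma}

\begin{proof}
Let $f\in\CT(\R^n)$, and let $Z$ be a compactly supported vector field tangent to $\partial\X$; neither need be invariant. The operator $\mathcal A=fe^{hZ}$ and its adjoint preserve the form domain of $H$. With $u=v_B(t)$ we therefore have, in the sense of forms,
\bq\label{eq:heisenberg}
\frac d{dt}(\mathcal Au,u)=\frac ih([H_0,\mathcal A]u,u).
\eq
On compact sets $\mathcal A$ is pseudodifferential with symbol $a=f(x)e^{i\eklm{Z(x),\xi}}$. We show that small and large frequencies do not contribute to the limit of \eqref{eq:heisenberg}. Put $\Lambda=h\eklm D$. Since $[A_0,f]$ has order $m-1$ and $[A_0,Z]$ has order $m$, the form on the right is bounded with respect to the norm
\[
\norm{\eklm{hD}^{m/2}u}+\norm{\Lambda^{(m-1)/2}u} .
\]
No part of this norm escapes to infinite frequency, because $(H_0u,u)=\norm u^2+O(h)\to\int p\,d\m_B(t)$. Small frequencies need an argument only if $m<1$. In this case choose $s$ with $\max(m,1-m)<2s<1$. Multiplication by $\1_\X$ is bounded on the Sobolev space of order $-s$. From $u=\1_\X H_0u+O(h)$ and interpolation we get
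\[
\norm{\Lambda^{-s}u}\le C\norm{\Lambda^{m-s}u}+C\le\tfrac12\norm{\Lambda^{-s}u}+C\norm{\eklm{hD}^{m/2}u}+C .
\]
So $\Lambda^{-s}u$ is bounded, which suffices because $s>(1-m)/2$.

Passing to the limit, we obtain $\frac d{dt}\int a\,d\m_B(t)=\int\{p,a\}\,d\m_B(t)$. On the other hand, the flux is finite, and integration along chords gives the same identity with the additional term
\[
\int_{\Omega(\partial\X)}a\,\big({\textstyle\sum^+}g_B-{\textstyle\sum^-}g_B\big)\,d\omega .
\]
Here we used that $a$ does not depend on the normal component of $\xi$ over $\partial\X$. The functions $a$ separate finite measures on $T^*\partial\X$, so that
\bq\label{eq:kirchhoff}
{\textstyle\sum^+}g_B={\textstyle\sum^-}g_B\qquad\text{almost everywhere on }\R\times\Omega(\partial\X).
\eq

Let $l(t,z)$ be the least number of reflections with which $z$ can be reached from $V$ in time $t$ if this number is less than $k$, and put $l(t,z)=k$ otherwise. The function $l$ is constant along chords in space-time, and $l(0,\cdot)=0$ on $V$. Above a given boundary point, its value at any departing point exceeds its value at any arriving point by at most one. Integrating along chords and using \eqref{eq:kirchhoff}, we find
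\[
\int l\,d\m_B(t)=\int_0^t\!\!\int\big({\textstyle\sum^+}l\,g_B-{\textstyle\sum^-}l\,g_B\big)\,d\omega\,dt'\le\int_0^t\!\!\int{\textstyle\sum^-}g_B\,d\omega\,dt' .
\]
Since $l=k$ outside $V^k(t)$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:equi}
Under Assumption \ref{ass}, every vague limit as $h\to0$ of the measures $h^{d-1}d_sN(1+hs)$ is a multiple of Lebesgue measure.
\end{proposition}

\begin{proof}
By \eqref{eq:windowH} it suffices to prove this, for fixed $\eps$, for a limit $\nu$ of the measures $h^{d-1}d_s\tr_\chi(\Psi_\eps^2E^{1+hs})$. Such a $\nu$ is uniformly bounded on intervals of length one, so it is enough to show that $\hat\nu$ is supported at the origin. Let $\eta>0$ be so small that the flow cannot pass from a neighbourhood of $\supp\Psi_\eps$ to $\partial\X$ in time $3\eta$. Take for $\zeta$ a real Schwartz function with $\supp\hat\zeta\subset[-\eta,\eta]$. We shall prove that
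\bq\label{eq:goal}
\int e^{-its}\zeta(s)^2\,d\nu(s)=\lim e^{it/h}\,(\Psi_\eps^2U(t)v,v)=0,\qquad t>2\eta .
\eq
Choosing $\zeta(s)=\zeta_1(\eta s)$ with $\zeta_1(0)=1$, and letting $\eta\to0$, then gives the assertion.

Write $\Psi_\eps^2=\sum_ib_i^2$ near $\Sigma$, where the sum is finite and at most $1$ everywhere, and the $b_i$ are real invariant symbols whose supports have diameter at most $\sigma$ modulo $G$. Let $v_i(t)$ and $\m_i(t)$ belong to $B_i=\Op(b_i)$ as above. Since $v$ is self-adjoint and commutes with $U(t)$,
\[
(\Psi_\eps^2U(t)v,v)=\sum_i(v_i(t),v_i(0))+o(1),\qquad\sum_i\m_i(t)\le\m .
\]
Now $v_i(0)=vB_i$ is a superposition of the operators $P_\chi U(t')B_i$ with $|t'|\le\eta$. By Egorov's theorem, $\m_i(0)$ is carried by the set $V_i$ swept out by $\Sigma\cap\supp b_i$ in these times. The Cauchy--Schwarz inequality and Lemma \ref{lem:flux} give, for every $k$,
\[
\limsup|(\Psi_\eps^2U(t)v,v)|^2\le\m(\Sigma)\sum_i\m_i(t)(V_i)\le\m(\Sigma)\Big(\m(\Gamma_\sigma)+\frac{tF}k\Big),
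\]
where $\Gamma_\sigma=\bigcup_iV_i\cap V_i^k(t)$.

Let $\sigma\to0$ along a sequence, and suppose that $z$ lies in infinitely many of the sets $\Gamma_\sigma$. If $z$ is outside a null set, only finitely many trajectories of duration $t$ with fewer than $k$ reflections end at $z$. The initial point of one of them then lies in the same set $V_i$ as $z$ for infinitely many $\sigma$. It is therefore obtained from a point of $Gz$ by flowing for a time of modulus at most $2\eta$. As $t>2\eta$, the point $z$ is relatively periodic. By Assumption \ref{ass} and Lemma \ref{lem:measure}, $\m(\Gamma_\sigma)\to0$. Letting finally $k\to\infty$, we obtain \eqref{eq:goal}.
\end{proof}

\section{Proof of the main result}

\begin{theorem}\label{thm:main}
Let $G\subset{\rm O}(n)$ be compact, and let $\X\subset\R^n$ be a bounded invariant open set with smooth boundary and $d=\dim\X/G\ge2$. Let $A_0$ be an invariant, symmetric, classical pseudodifferential operator of order $m>0$ whose principal symbol is positive over $\overline\X$, and let $A$ be its Friedrichs realization on $\X$. For an irreducible character $\chi$, and with the coefficients \eqref{eq:cint}--\eqref{eq:cbd}, put
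\[
R_\chi(\lambda)=N_\chi(\lambda)-c_0\,\lambda^{d/m}-(\cint+\cwall+\cbd)\,\lambda^{(d-1)/m}.
\]
Then, as $\lambda\to+\infty$,
\begin{enumerate}
\item[(i)] $R_\chi(\lambda)=O(\lambda^{(d-1)/m})$ and $\frac1\lambda\int_0^\lambda R_\chi(u)\,du=o(\lambda^{(d-1)/m})$;
\item[(ii)] if Assumption \ref{ass} holds, then $R_\chi(\lambda)=o(\lambda^{(d-1)/m})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\mathcal R_h(\lambda)=h^{d-1}R_\chi(h^{-m}\lambda)$ for $\lambda\geq0$, and $\mathcal R_h(\lambda)=0$ for $\lambda<0$. Fix an even Schwartz function $\zeta_1$ with $\hat\zeta_1\in\CT(-1,1)$ and $\hat\zeta_1=1$ near $0$. For $\eps\le r_0$ let $\zeta(s)=\delta_\eps\zeta_1(\delta_\eps s)$. The $\L^1$-norm of $\zeta$ does not depend on $\eps$, and its moments of positive order vanish. We insert Proposition \ref{prop:free}, Proposition \ref{prop:boundary} and \eqref{eq:interior} into
\[
N(\lambda)=N_0(\lambda)+\tr_\chi\1_\X\phi_\eps(E^\lambda-E_0^\lambda)+\tr_\chi\Psi_\eps^2(E^\lambda-E_0^\lambda),
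\]
and obtain
\bq\label{eq:smoothed}
\limsup_{h\to0}\Big|\int\mathcal R_h(\lambda+hs)\,\zeta(s)\,ds\Big|\le C\eps^{1/2},\qquad\lambda\in[3/4,5/4].
\eq
By \eqref{eq:windowH} and the polynomial growth of $N_\chi$, we have $|\mathcal R_h(1+hs)-\mathcal R_h(1)|\le C\eklm s^k$ for some $k$. Hence $\mathcal R_h(1)$ is bounded, which is the first assertion of (i). We may then integrate \eqref{eq:smoothed} over $\lambda\in[3/4,1]$ and let $\eps\to0$, to find $\int_{3/4}^1\mathcal R_h\,d\lambda\to0$. Summation over a geometric sequence of intervals gives the second assertion.

Now let Assumption \ref{ass} hold. By Proposition \ref{prop:equi}, every sequence $h\to0$ has a subsequence along which $\mathcal R_h(1+hs)-\mathcal R_h(1)$ converges to a linear function $cs$. Since $\int s\,\zeta(s)\,ds=0$, dominated convergence and \eqref{eq:smoothed} give $\limsup|\mathcal R_h(1)|\le C\eps^{1/2}$. As $\eps$ was arbitrary, (ii) follows.
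\end{proof}

Some hypothesis is needed in (ii) even for trivial $G$, as is shown by the Laplacian of a hemisphere in stereographic coordinates. In the following situation none is needed, for any $G$. The argument is the classical one for convex analytic billiards, compare \cite{SV}.

\begin{corollary}
Let $\X$ be convex, with real analytic boundary of positive Gauss curvature, and let $p(x,\xi)=|\xi|^m$ over $\overline\X$. Then \eqref{eq:main} holds for every compact $G\subset{\rm O}(n)$ that preserves $\X$ and $A_0$ and satisfies $d\ge2$, and for every $\chi$.
\end{corollary}

\begin{proof}
Fix $k\ge1$ and a principal point $x\in\partial\X$. The inward unit vectors $\xi\perp\g x$ form an open hemisphere of dimension $d-1\geq1$. The $k$-th reflection point $x_k(\xi)$ of the ray through $(x,\xi)$ and the length $L_k(\xi)$ travelled up to it are analytic in $\xi$. It suffices to show that $x_k(\xi)\in Gx$ only on a null set. Since $Gx$ is the zero set of a polynomial, the alternative is that this holds identically. In that case the first variation formula gives $dL_k=\eklm{\xi_k,dx_k}=0$, because the final direction $\xi_k$ is orthogonal to the orbit. But $L_k>0$, and $L_k\to0$ as $\xi$ becomes tangent to $\partial\X$.
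\end{proof}

\begin{remark}
For the Dirichlet Laplacian $\cint=0$, and by the method of images the trace in \eqref{eq:widom} equals $-f(|\xi|^2)/4$. With $b_d$ the volume of the unit ball in $\R^d$, the second coefficient in \eqref{eq:main} becomes
\[
-\frac{d_\chi\,b_{d-1}}{4(2\pi)^{d-1}}\Big(e_\chi\vol(\partial\X/G)+2\sum_Y\nu_\chi(Y)\vol\big((Y\cap\X)/G\big)\Big).
\]
For a body of revolution in $\R^3$ and the character $e^{ij\vartheta}$, the only wall is the axis, and $\nu_\chi=|j|$. For the mirror $Y$ of a reflection $s$ in a finite group one has $\nu_\chi(Y)=-\chi(s)/2$.
\end{remark}

\begin{remark}
Since $f_\gamma$ is strictly convex, $\cbd<0$ whenever $e_\chi\ne0$. For trivial $G$ and $p_1=0$, Assumption \ref{ass} therefore implies P\'olya's inequality $N_\chi(\lambda)<c_0\lambda^{n/m}$ for all large $\lambda$, whatever the principal symbol.
\end{remark}

\end{document}
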